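\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Pairing gap of repulsive continuum fermions in optical-plaquette arrays of arbitrary size and doping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hole pairing is proved for the many-body Schr\"odinger Hamiltonian of purely repulsive fermions in an array of $M$ well-separated optical plaquettes. For every $M$ and every odd atom number between $2M$ and $4M$, the odd-even energy difference equals the pair-binding energy of one plaquette up to $O(\ell^{-2})$, where $\ell$ is the period of the array. The error bound is independent of the size, shape, and doping of the array. The even ground states are singlets with a spin gap, and their one-body and spin correlations decay exponentially. The required single-plaquette condition is proved for deep four-well traps throughout the Hubbard pairing window. Higher bands and off-site repulsion are retained exactly. The same argument gives the pairing gap of the checkerboard Hubbard model with an error of first order in the interplaquette hopping.
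\end{abstract}

\maketitle

\section{Introduction}

Fermions that only repel one another can still bind in pairs. The standard example is the four-site Hubbard square, which binds two holes with $d$-wave symmetry \cite{scal,schu,tsai}. Brandt, Yannouleas, and Landman \cite{byl} tested this mechanism without a lattice approximation. Their configuration-interaction calculations found hole pairing for $^6$Li atoms in one optical plaquette and for six atoms in two plaquettes. They also found that a small off-site repulsion can remove it, so pairing in a Hubbard model does not by itself settle the question for atoms in a trap.

For extended systems, pairing from repulsion has been derived from low-order effective Hamiltonians, both for coupled Hubbard plaquettes \cite{tsai,yao,rey} and for other lattice models \cite{slag,crep,dong}. A pairing gap, however, is a finite difference of extensive energies, and an error that is small per plaquette does not control it. Convergent expansions about a few gapped ground states \cite{kenn,datt,yaro} do not apply either, because the decoupled doped array has exponentially many ground states. The closest rigorous result is Grover's recent bound on the Mott gap of the half-filled Hubbard model, with its counterpart for the spin gap of the attractive model \cite{grov}. It concerns single-band lattice models and does not give pairing from repulsion.

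Here we prove that the pairing found in Ref.~\cite{byl} persists, with an asymptotically unchanged gap, for any number of well-separated plaquettes and any filling from two to four atoms per plaquette. To our knowledge this is the first proof of a volume-independent pairing gap for continuum fermions with a purely repulsive pair potential.

Section~\ref{single} defines the model and states the single-plaquette condition. Section~\ref{array} states the main theorem and outlines its proof, and Sec.~\ref{summ} is a summary. The Appendices contain the proofs.

\section{The single plaquette}
\label{single}

We set $\hbar$, the atomic mass, and the well frequency to one. Spin-$1/2$ fermions move in the plane with
\begin{equation}
H=\sum_i\left[-\tfrac12\nabla_i^2+v({\bf r}_i)\right]+\sum_{i<j}w({\bf r}_i-{\bf r}_j),
\qquad w({\bf r})=\frac{\lambda}{\pi\sigma^2}e^{-r^2/\sigma^2},
\end{equation}
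where $\lambda,\sigma>0$. The potential $v\ge0$ is continuous and periodic, with square cells of side $\ell$. In the cell centered at the origin we require
\begin{equation}
cr^2-C\le v({\bf r})\le C(1+r^2).
\label{conf}
\end{equation}
Throughout, $c$ and $C$ denote positive constants independent of $\ell$, of the array, and of the atom number.

The main example is the smooth-neck geometry of Ref.~\cite{byl}, repeated in both directions. Take $v=v_1(x)+v_1(y)$, with wells of $v_1$ at $\pm d/2+\ell\mathbb Z$. Between two adjacent wells a distance $2h$ apart,
\begin{equation}
v_1=\tfrac12h^2\varphi(z/h),
\label{neck}
\end{equation}
where $z$ is the distance to the nearer well. The neck profile $\varphi$ is any fixed continuous function that is positive on $(0,1]$ and has $\varphi(y)/y^2\to1$ as $y\to0$. For fixed $d$ this potential obeys Eq.~(\ref{conf}).

Let $\mathcal E(n,s)$ be the lowest energy of $n$ atoms with $2S_z=s$ in one cell with hard walls. By spin rotation symmetry it is nondecreasing in $|s|$. With $\mathcal E_n=\min_s\mathcal E(n,s)$, define
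\begin{align}
\mu&=\tfrac12(\mathcal E_4-\mathcal E_2),&
e(n,s)&=\mathcal E(n,s)-\mathcal E_2-\mu(n-2),\\
\Delta_p&=2\mathcal E_3-\mathcal E_2-\mathcal E_4=2e(3,1),&
\Delta_s&=\min\{\Delta_p,e(2,2),e(4,2)\}.
\end{align}
We call a cell \emph{paired} if $(n,s)=(2,0)$ or $(4,0)$. Both sectors have $e=0$. The \emph{pairing condition} is that, for some $\gamma>0$ and all large $\ell$,
\begin{equation}
e(n,s)\ge
\begin{cases}
\gamma&\text{in every unpaired sector},\\
\Delta_p/2&\text{for odd }n,\\
\Delta_s&\text{for even }n\text{ and }s\ne0 .
\end{cases}
\label{pc}
\end{equation}

Let $0<U/t<u_c$ be the interval on which the Hubbard square has $\Delta_p>0$. Its exact solution gives $u_c\approx4.58$ \cite{schu,tsai}. For the trap (\ref{neck}), let $2t$ be the tunnel splitting of the isolated one-dimensional double well. Let $U=\lambda/[\pi(2+\sigma^2)]$, the mean repulsion of two atoms in one oscillator ground state.

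\begin{theorem}
\label{t1}
Fix $\sigma$, $\varphi$, and $u\in(0,u_c)$. For every sufficiently large $d$, the trap (\ref{neck}) with $\lambda$ chosen so that $U/t=u$ satisfies the pairing condition.
\end{theorem}

The proof is in Appendix~\ref{A}.

\section{Weakly-coupled many-plaquette arrays}
\label{array}

Label the cells by $X\in\mathbb Z^2$, and let $|X-Y|$ be the maximum norm. An array is any set $\Lambda$ of $M$ cells, with a hard wall on the boundary of their union. Set
\begin{equation}
K_\Lambda=H-\mu N-(\mathcal E_2-2\mu)M .
\end{equation}
Let $E_\Lambda(N,s)$ be its lowest eigenvalue for $N$ atoms with $2S_z=s$, and let $E_\Lambda(N)=\min_sE_\Lambda(N,s)$. The subtracted terms cancel in second differences and in spin gaps. We omit $\Lambda$ when it is clear.

\begin{theorem}
\label{t2}
Assume Eqs.~(\ref{conf}) and (\ref{pc}). There are constants $\ell_0$ and $C$ such that the following hold for $\ell\ge\ell_0$, every array, and every $N$ with $2M\le N\le4M$.

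(a) If $N$ is odd,
\begin{equation}
\big|\,2E(N)-E(N-1)-E(N+1)-\Delta_p\,\big|\le C\ell^{-2}.
\end{equation}

(b) If $N<4M$ is even, $|E(N+2)-E(N)|\le C\ell^{-2}$.

(c) If $N$ is even, $E(N,2)-E(N)\ge\Delta_s-C\ell^{-2}>0$, so all ground states are singlets. If moreover $2M<N<4M$, then $E(N,2)-E(N)\le\Delta_s+C\ell^{-2}$.

(d) Let $N$ be even. Let $A$ and $B$ be bounded operators on cells $X\ne Y$ such that $AB$ conserves $N$ and $A$ changes $S_z$ by a definite nonzero amount. In every ground state,
\begin{equation}
|\langle AB\rangle|\le C\|A\|\|B\|e^{-|X-Y|}.
\end{equation}
\end{theorem}

By Theorem~\ref{t1}, these conclusions hold with no further assumption for deep four-well plaquettes. Within the stated range, adding or removing a pair costs almost nothing relative to the chemical potential, whereas a single atom costs about $\Delta_p/2$. Part (d) covers the one-body density matrix and the correlations of spins in localized orbitals. It excludes long-range spin-density-wave order at all these fillings.

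\begin{theorem}
\label{t3}
Consider the checkerboard Hubbard model \cite{tsai}, with hopping $t$ inside the plaquettes and $t'$ between them, at fixed $0<U/t<u_c$. For sufficiently small $|t'|$, statements (a)--(d) hold with $\ell^{-2}$ replaced by $|t'|$.
\end{theorem}

The proof writes imaginary-time evolution as a sum over histories of defects, namely unpaired cells and coupling events between cells. We expand only near selected space-time lines and resum the rest of the array exactly. The extensive energy then cancels, although nothing is known about the state of the pairs. A nonzero total spin must be carried by an unbroken chain of defects, which gives the gaps. A second argument follows one surplus pair through the history. It gives (b), and with it the results at fixed $N$, without assuming convexity of the energy or absence of phase separation.

\section{Summary}
\label{summ}

The pair-binding energy of one optical plaquette determines the pairing gap of an arbitrarily large array. This holds for the continuum Hamiltonian, from a single hole pair up to one hole pair per plaquette, at a separation that need not grow with the array.

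The theorems establish pairing, not phase coherence of the pairs. The thresholds for $d$ and $\ell$ have not been evaluated, so we do not claim that the particular distances used in Ref.~\cite{byl} exceed them. The rate $\ell^{-2}$ is probably not optimal.

\appendix

\section{Verification of the pairing condition}
\label{A}

\subsection{The Hubbard square}

Set $t=1$. The exact solution (Ref.~\cite{schu}; Table I of Ref.~\cite{tsai}) gives $\mathcal E_2$ and $\mathcal E_4$ as the lowest roots of
\begin{equation}
p_2(x)=x^3-Ux^2-16x+8U,\qquad p_4(x)=x^3-3Ux^2+(2U^2-16)x+24U .
\end{equation}
In the range considered, $\mathcal E_3=U/2-(8+U^2/4+\sqrt{64+3U^2})^{1/2}$. In particular $\Delta_p=U^2/32+O(U^3)$.

Since $p_2(-\sqrt8)>0$, we have $\mathcal E_2<-\sqrt8$. For $x\le\mathcal E_2$, $p_4-p_2=-2U(x^2-Ux-8)<0$ and $p_2\le0$, so $\mathcal E_4>\mathcal E_2$. A plane-wave determinant with three up spins gives $\mathcal E_4\le-4+3U/4$, while $\mathcal E_2\ge-4$. Hence $0<2\mu<U$.

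Now $e(0,0)=2\mu-\mathcal E_2>0$. A fully polarized state gives $\mathcal E_3\le-2=\mathcal E_1$, so $e(1,1)\ge e(3,1)+2\mu$. Also $e(2,2)=-2-\mathcal E_2>0$. The half-filled ground state is a unique singlet by Lieb's theorem \cite{lieb}, so $e(4,2)>0$. Finally, particle-hole symmetry gives
\begin{equation}
e(8-n,s)=e(n,s)+(4-n)(U-2\mu).
\end{equation}
Thus Eq.~(\ref{pc}) holds for $0<U<u_c$. Its last two inequalities hold by definition for $n=2,3,4$ and are strict for the other $n$.

\subsection{The continuum plaquette}

First take the isolated plaquette, with parabolic outer walls, and let $d\to\infty$. We have $v_1\ge cz^2$, and $v_1\to z^2/2$ locally uniformly near each well, so the harmonic approximation applies \cite{simo}. The two lowest one-dimensional levels tend to $1/2$ and the third tends to $3/2$. The normalized sum and difference of the two lowest eigenfunctions approach, in $L^2$, the oscillator ground states of the two wells.

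By separability, the one-body Hamiltonian on its lowest four orbitals is exactly a constant plus the hopping matrix of the square, with $0<t\to0$. The interaction projected onto these orbitals and divided by $t$ converges to $u\sum_in_{i\uparrow}n_{i\downarrow}$, because $w/t$ is a fixed bounded function that vanishes at infinity. For $n\le8$ the interaction has norm $O(t)$, so higher orbitals shift the energies by $O(t^2)$. Hence $e(n,s)/t$ tends to its Hubbard value in every sector that fits into four orbitals.

A sector that forces $j\ge1$ atoms into higher orbitals has $e\ge j/2-C(8+j)t\ge1/4$. The strict inequalities above therefore persist for large $d$.

Fix such a $d$ and let $\ell\to\infty$. The potential converges locally uniformly and is uniformly confining. The one-body levels and each $\mathcal E(n,s)$ thus converge to their isolated values, and the same inequalities hold for large $\ell$. This proves Theorem~\ref{t1}.

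\section{Local energy estimates}
\label{B}

From now on $\ell$ is large, and $\varepsilon=C_0\ell^{-4}$ with $C_0$ a sufficiently large constant. Write $n_X$ and $s_X$ for the atom number and $2S_z$ in cell $X$.

The \emph{margin} of a closed cell is its part within $\ell/4$ of its boundary. There $v\ge c\ell^2$, so the number of atoms in margins obeys
\begin{equation}
\langle N_{\rm mar}\rangle\le C\ell^{-2}\langle H\rangle .
\label{mar}
\end{equation}
Let $0\le\chi_X\le1$ vanish within $\ell/8$ of the boundary of $X$ and equal one beyond $\ell/4$, with $|\nabla\chi_X|\le8/\ell$. We use the localization identity
\begin{equation}
\langle F\psi,(H-\mathcal E)F\psi\rangle=\tfrac12\langle\psi,|\nabla F|^2\psi\rangle ,
\label{ims}
\end{equation}
valid for $H\psi=\mathcal E\psi$ and real bounded Lipschitz $F$.

\begin{lemma}
\label{low}
There is a function $\tilde e(n,s)$ that vanishes on paired sectors and obeys Eq.~(\ref{pc}) with $\gamma$ replaced by $c(n+1)$, such that
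\begin{equation}
K_\Lambda\ge\sum_{X\in\Lambda}\tilde e(n_X,s_X)-\varepsilon M .
\label{lower}
\end{equation}
This remains true if some intercell walls are made impenetrable or some intercell interactions are dropped. Conversely, for any assignment with all $n_X\le4$,
\begin{equation}
E_\Lambda\Big(\sum n_X,\sum s_X\Big)\le\sum e(n_X,s_X)+\varepsilon M .
\label{upper}
\end{equation}
\end{lemma}

\begin{proof}
Dropping intercell repulsion and imposing Neumann conditions on all walls lowers the energy. For Eq.~(\ref{lower}) it therefore suffices to treat one Neumann cell.

By Eq.~(\ref{conf}) and Neumann bracketing around a fixed central box, the number of one-body levels below any given energy is bounded uniformly in $\ell$. The numbers $\mu$, $\mathcal E_2$, and $\Delta_p$ are also bounded. The Pauli principle then gives an $n_0$ such that $K\ge n+1\ge\Delta_p$ for $n>n_0$. Set $\tilde e=n+1$ there.

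For $n\le n_0$ set $\tilde e=e$. The Neumann ground state of such a sector has bounded energy. Multiplying it by $\prod_i\chi_X({\bf r}_i)$ gives a hard-wall trial state. By Eqs.~(\ref{mar}) and (\ref{ims}), this raises the energy by at most $C\ell^{-4}$, which proves Eq.~(\ref{lower}).

The same cutoff applied to the hard-wall ground state gives a \emph{truncated cell state} of energy at most $e(n,s)+C\ell^{-4}$, supported at least $\ell/8$ from the walls. Products of these states prove Eq.~(\ref{upper}).
\end{proof}

\begin{lemma}[Adding a cell]
\label{add}
Let $\Lambda'=\Lambda\setminus\{X\}$ and $s_0=N\bmod2$. Suppose that $N=0$ or $E_{\Lambda'}(N)\le E_{\Lambda'}(N-1)+2+\Delta_p$. Then for $n\le4$,
\begin{equation}
E_\Lambda(N+n,s_0+s)\le E_{\Lambda'}(N)+e(n,s)+\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
We first bound the density of the ground state on $\Lambda'$, in the manner of Ref.~\cite{hoff}. Let $\varrho$ be its one-body density matrix and $\bar n$ its largest mean cell occupation. Choose $0\le g\le1$ equal to one on a maximizing cell and supported in the surrounding $3\times3$ block, with $|\nabla g|\le1$.

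Apply Eq.~(\ref{ims}) with $F=g({\bf r}_1)$. This function preserves antisymmetry in the other $N-1$ atoms, and $H\ge-\frac12\nabla_1^2+H_{N-1}$. The hypothesis therefore gives ${\rm Tr}(-\nabla^2g\varrho g)\le C\bar n$. On the other hand, $0\le g\varrho g\le1$ has trace at least $\bar n$, and the $j$th Dirichlet level of the block is at least $cj/\ell^2$. So the same trace is at least $c\bar n^2/\ell^2$, and $\bar n\le C\ell^2$.

Now put a truncated cell state in $X$. Its interaction with $\Lambda'$ is at most $C\ell^2e^{-c\ell^2}$.
\end{proof}

\begin{lemma}[Removing a cell]
\label{rem}
There is a constant $M_0$ with the following property. Let $M\ge M_0$, and take $p=2$ with $2M\le N\le3M$, or $p=4$ with $3M\le N\le4M$. Then $E_{\Lambda\setminus\{X\}}(N-p)\le E_\Lambda(N)+\varepsilon$ for some $X$.
\end{lemma}

\begin{proof}
Let $\psi$ be a ground state. By Lemma~\ref{low}, the mean of $\sum(n_X+1)$ over unpaired cells is at most $C(\varepsilon M+1)$. Counting atoms, the mean number of cells in the sector $(p,0)$ is then at least $M/3$.

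Let $F_X$ be the indicator of $(n_X,s_X)=(p,0)$ times $\prod_i\chi_X({\bf r}_i)$, which is a Lipschitz function. Equation~(\ref{mar}) gives $\langle N_{\rm mar}\rangle\le CM\ell^{-2}$, and each atom affects at most four cutoffs. Thus
\begin{equation}
\sum_X\|F_X\psi\|^2\ge M/4,\qquad\sum_X\langle|\nabla F_X|^2\rangle\le CM\ell^{-4}.
\end{equation}
By Eq.~(\ref{ims}), some $F_X\psi$ has energy at most $E_\Lambda(N)+\varepsilon$. It vanishes on the walls of $X$, and $w\ge0$, so its energy is at least $E_{\Lambda\setminus\{X\}}(N-p)$.
\end{proof}

\section{The imaginary-time expansion}
\label{C}

Take a time step $\tau=\lfloor\alpha\ell^2\rfloor$, with $\alpha\in(0,1]$ to be fixed below. Until then, constants are independent of $\alpha$ unless marked. We take $\ell$ so large that $\tau$ is large and $\tau\varepsilon\le1$. Define
\begin{equation}
f_\Lambda(N)=\min_{N'\ge0}\big[E_\Lambda(N')+2|N-N'|/\tau\big].
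\end{equation}
Then $f\le E$, and $f$ is $(2/\tau)$-Lipschitz. A minimizer satisfies $E(N')=f(N')$ and the hypothesis of Lemma~\ref{add}. Therefore
\begin{equation}
f_\Lambda(N+2)\le f_{\Lambda\setminus\{X\}}(N)+\varepsilon .
\label{f1}
\end{equation}
For $p=2,4$ this gives $f_\Lambda(N+p)\le E_{\Lambda\setminus\{X\}}(N-1)+1$. Hence Lemma~\ref{add} applies whenever
\begin{equation}
E_{\Lambda\setminus\{X\}}(N)\le f_\Lambda(N+p)+1+\Delta_p .
\label{f2}
\end{equation}

\subsection{Coupling between cells}

We combine Dirichlet decoupling \cite{gjs} with inclusion-exclusion in discrete time \cite{yaro}. A \emph{bond} $b=\{X,Y\}$ is any pair of distinct cells, and its size is $|b|=|X-Y|$. For a set $\mathcal A$ of bonds, define $K_{\mathcal A}$ as follows. For each $b\notin\mathcal A$, drop the interaction $W_b$ between its two cells, and make their common wall, if any, impenetrable. On the cells covered by a bond set $\mathcal B$, put
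\begin{equation}
T_{\mathcal B}=\sum_{\mathcal A\subset\mathcal B}(-1)^{|\mathcal B\setminus\mathcal A|}e^{-\tau K_{\mathcal A}},
\qquad\|\mathcal B\|=\sum_{b\in\mathcal B}|b| .
\end{equation}
M\"obius inversion gives
\begin{equation}
e^{-\tau K_\Lambda}=\sum_{\mathcal B}T_{\mathcal B}\prod_{X\ \rm uncovered}e^{-\tau K_X}.
\label{moeb}
\end{equation}
All factors are even in the fermion fields, so factors on disjoint sets of cells commute.

\begin{lemma}
\label{tun}
There is a constant $a>0$ such that, if $\mathcal B$ covers $k$ cells containing $n$ atoms,
\begin{equation}
\|T_{\mathcal B}\|\le\exp\big[-a\ell^2\|\mathcal B\|+C\tau(n+k)\big].
\end{equation}
\end{lemma}

\begin{proof}
It suffices to bound the norm for distinguishable atoms. The shift from $H$ to $K$ contributes at most $e^{C\tau(n+k)}$. In the Feynman--Kac formula, the sum over $\mathcal A$ produces the factor $\prod_{b\in\mathcal B}(y_b-z_b)$. Here $y_b=\exp(-\int_0^\tau W_b)$, and $z_b$ is zero if some path hits the wall of $b$ and one otherwise.

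Put $R=e^{a\ell^2}$. Let $m_X$ count the paths that visit $X$, and let $\nu_i$ count the margins visited by path $i$. Then $\sum_Xm_X\le\sum_i(1+\nu_i)$.

At most $4\sum_i\nu_i$ bonds have $|b|=1$ and both margins visited. For these use $|y_b-z_b|\le1$. For any other bond, $z_b=1$, and atoms in its two cells are at least $\ell|b|/4$ apart. For small $a$ this gives
\begin{equation}
|y_b-z_b|\le R^{-3|b|}m_Xm_Y\le R^{-|b|}\exp\big[R^{-|b|}(m_X+m_Y)\big].
\end{equation}
Since $\sum_{b\ni X}R^{-|b|}\le1$, the whole product is at most $R^{-\|\mathcal B\|}\prod_i(eR^{5\nu_i})$ in modulus.

Discard the remaining repulsion and wall constraints. The kernel is then dominated by that of $R^{-\|\mathcal B\|}(eG)^{\otimes n}$, where $G$ is the one-particle Brownian kernel with weight $R^{5\nu}e^{-\int v}$. This kernel is symmetric, so $\|G\|$ is at most the supremum of the expected weight over starting points.

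Consider a unit time interval, with maximal displacement $\rho$. If $\rho<\ell/16$, then $\nu\le4$, and a path that meets a margin stays at least $\ell/8$ from all cell centers. Its weight is at most $\max(1,R^{20}e^{-c\ell^2})=1$ for small $a$. If $\rho\ge\ell/16$, then $\nu\le C\rho^2/\ell^2$. In both cases the weight is at most $e^{Ca\rho^2}$. Because $\rho$ has Gaussian tails, the mean of this is at most 2 for small $a$. Subadditivity of $\nu$ and the Markov property give $\|G\|\le2^\tau$.
\end{proof}

\subsection{One time slice}

On each uncovered cell in Eq.~(\ref{moeb}) insert $1=P_X^2+P_X^4+Q_X$, where $P_X^p$ projects onto the sector $(p,0)$. Let $S$ be the set of cells that receive $Q_X$. The \emph{defects} of the slice are the bonds in $\mathcal B$ and the cells in $S$, the latter having size one. Write $\omega=(\mathcal B,S)$ and $\|\omega\|=\|\mathcal B\|+|S|$, and let $V$ be the set of cells covered by defects. Every other cell has a \emph{label} $p_X\in\{2,4\}$.

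Fix the defects $\omega$ that meet a set $Z$, where $V\subset Z$, and fix the labels on $Z\setminus V$. Summing over everything outside $Z$ gives
\begin{equation}
T(\omega,Z)=T_{\mathcal B}\prod_{X\in S}Q_Xe^{-\tau K_X}\prod_{X\in Z\setminus V}P_X^{p_X}e^{-\tau K_X}\;e^{-\tau K_{\Lambda\setminus Z}} .
\label{slice}
\end{equation}
Put $\delta_1=\Delta_p/2$, $\delta_2=\Delta_s$, and $\delta_s=0$ for other $s$.

\begin{lemma}
\label{one}
Let $J=a/\alpha-\ln2>0$. On $N$-atom states in which $V$ holds $n$ atoms with $2S_z=s$,
\begin{equation}
\|T(\omega,Z)\|\le\exp\Big[-\tau f_\Lambda(N)-(\tau-C_\alpha)\delta_s+C|Z|-J\|\omega\|-J(n-4|V|)_+\Big].
\label{sb}
\end{equation}
\end{lemma}

\begin{proof}
Let $k=|Z|$. Let $\mathfrak e$ be the minimum of $\sum_{X\in V}\tilde e(n_X,s_X)$ with totals $(n,s)$ and with the cells of $S$ unpaired. By Lemma~\ref{low},
\begin{equation}
\mathfrak e\ge\delta_s,\qquad\mathfrak e\ge c|S|,\qquad\mathfrak e\ge c(n-4|V|)_+ .
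\label{ee}
\end{equation}
For $s=2$, the first bound holds because there are two odd cells or an even cell with nonzero spin.

Lemma~\ref{low} bounds the factor acting on $V$ by $2^{|\mathcal B|}e^{-\tau\mathfrak e+k}$, and Lemma~\ref{tun} gives a second bound. Their geometric mean, with weights $1-1/\tau$ and $1/\tau$, is at most
\begin{equation}
\exp\big[-J\|\mathcal B\|-(\tau-1)\mathfrak e+C(n+k)\big].
\end{equation}
The labeled factors have norm at most one. The set $Z$ holds $n_Z\le n+4k$ atoms, so $k$ applications of Eq.~(\ref{f1}) give
\begin{equation}
E_{\Lambda\setminus Z}(N-n_Z)\ge f_\Lambda(N-n_Z+2k)-\varepsilon k\ge f_\Lambda(N)-C(n+k)/\tau .
\end{equation}
Since $n\le4k+C\mathfrak e$, the total exponent is at most $-\tau f_\Lambda(N)-J\|\mathcal B\|-(\tau-C)\mathfrak e+Ck$. Now use Eq.~(\ref{ee}), with $C_\alpha=C+2J/c$ and $\ell$ so large that $\tau>C_\alpha$.
\end{proof}

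\subsection{Searching a history}

Expanding each factor of $(e^{-\tau K_\Lambda})^m$ gives a sum over \emph{histories}. A \emph{block} is a pair $(X,j)$ of a cell and a slice. Two defects are linked if they share a cell and lie in equal or adjacent slices. A \emph{cluster} $\kappa$ is a connected component of defects, and $\|\kappa\|$ is its total size. Its \emph{hull} consists of the blocks it covers and their immediate predecessors and successors in time. The hull has at most $6\|\kappa\|$ blocks, and those not covered by $\kappa$ are labeled.

\emph{Inspecting} a block reveals its label if it has one. Otherwise it reveals the cluster covering it and the labels on that cluster's hull. A \emph{search} is a rule that chooses the next unrevealed block to inspect, or stops, using only what has been revealed. Its outcome is a \emph{record}.

For a record, let $\Gamma$ be the set of revealed defects and $\|\Gamma\|$ their total size. In slice $j$, let $\omega_j$ be the revealed defects, $V_j$ the cells they cover, and $Z_j$ all revealed cells. A history produces a given record exactly when it agrees with it on the revealed blocks. Hence
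\begin{equation}
e^{-m\tau K_\Lambda}=\sum_{\rm records}T(\omega_m,Z_m)\cdots T(\omega_1,Z_1).
\label{rec}
\end{equation}
We need two properties of records.

\emph{Spin transfer.} We have $V_j\cup V_{j+1}\subset Z_j\cap Z_{j+1}$. Cells in $V_{j+1}\setminus V_j$ are paired at the end of slice $j$, and cells in $V_j\setminus V_{j+1}$ are paired at the start of slice $j+1$. Thus $V_{j+1}$ carries the same $S_z$ as $V_j$.

\emph{Counting.} There is an absolute constant $J_0$ such that, for any block,
\begin{equation}
\sum_{\kappa\ \text{covering the block}}2^{6\|\kappa\|}e^{-J_0\|\kappa\|}\le\tfrac14 .
\label{count}
\end{equation}
Indeed, give a defect $\xi$ the weight $\zeta(\xi)=(64e^{-J_0})^{|\xi|}$. Choose $J_0$ so that the weights of the defects covering one block sum to at most $1/(6e)$. A defect linked to $\xi$ covers one of six specified blocks. The total weight $\Sigma_h(\xi)$ of trees of distinct defects with root $\xi$ and depth at most $h$ therefore obeys, by induction,
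\[
\Sigma_{h+1}(\xi)\le\zeta(\xi)\exp\Big[\sum_{\xi'\ \text{linked to}\ \xi}\Sigma_h(\xi')\Big]\le e\,\zeta(\xi).
\]
Every cluster has a spanning tree, so Eq.~(\ref{count}) follows. The factor $2^{6\|\kappa\|}$ accounts for the hull labels.

Finally, fix $\alpha$ so small that $J-C\ge J_0+1$ for each constant $C$ that multiplies $\|\Gamma\|$ in Appendix~\ref{D}. This is possible because those constants do not depend on $\alpha$.

\section{Gaps and correlations of the array}
\label{D}

Below, $C_M$ may depend on $M$ but not on $m$.

\subsection{The cost of spin}

Work in the sector $(N,s)$ with $s=1$ or 2 and any $N$. Inspect all blocks of slice 1, and stop. Then $V_1$ carries the total spin, and by spin transfer so does every $V_j$. At most $M+6\|\Gamma\|$ blocks are revealed. Equations~(\ref{sb}) and (\ref{rec}) give
\begin{equation}
e^{-m\tau E(N,s)}\le C_Me^{-m\tau f(N)-m(\tau-C_\alpha)\delta_s}\sum_{\rm records}e^{-(J-C)\|\Gamma\|}.
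\end{equation}
Each inspection reveals one of two labels or a cluster, so by Eq.~(\ref{count}) the sum is at most $3^M$. Letting $m\to\infty$ removes all dependence on $M$:
\begin{equation}
E(N,s)\ge f(N)+(1-C_\alpha/\tau)\delta_s>f(N).
\label{gap}
\end{equation}
In particular, every minimizer in the definition of $f$ is even.

\subsection{The cost of a pair}

\begin{lemma}
\label{pair}
Suppose $E(N)=f(N)$. If $N>2M$, then $E(N-2)<E(N)+4/\tau$. If $N<4M$, then $E(N+2)<E(N)+4/\tau$.
\end{lemma}

\begin{proof}
For the first statement put $p=4$ and call $n_X-2$ the \emph{surplus} of cell $X$. For the second put $p=2$ and use $4-n_X$. In either case the total surplus is positive. A block with label $p$ has surplus 2, and a block with the other label has surplus 0.

Suppose the statement fails. Then for every $X$,
\begin{equation}
E_{\Lambda\setminus\{X\}}(N-p)\ge f(N)+3/\tau .
\label{contra}
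\end{equation}
Otherwise Eq.~(\ref{f2}) would allow us to apply Lemma~\ref{add} with $n=6-p$, and this would prove the statement.

\emph{The search.} Inspect all of slice 1. An \emph{open end} is a revealed block with label $p$ whose successor is unrevealed. Repeatedly inspect the successor of a latest open end, breaking ties by a fixed order. Stop when a block in slice $m$ is revealed or no open end remains. A block found to be labeled by one of these later inspections is called a \emph{line block}. Let $r_j$ be the number of line blocks in slice $j$.

\emph{Constraints on nonzero terms.} Insert projections onto all cell occupations between the slices of a history, and consider a nonzero term. Every line block then has label $p$.

At any stage of the search, let $q_j$ be the surplus of the revealed cells in slice $j$. It is conserved during that slice. A cell revealed in only one of two consecutive slices is labeled in that slice, so its surplus is 0 or 2. Consequently $q_{j+1}\ge q_j$ unless slice $j$ contains an open end.

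We have $q_1>0$, while $q_m=0$ until slice $m$ is reached. So an open end exists until then, and the search reaches slice $m$. Moreover, if the latest open end is in slice $j-1$, then $q_j\le q_m=0$. Each line block already in slice $j$ contributes 2 to $q_j$. The cells covered by defects contribute at least $-2|V_j|-n_j$, where $V_j$ refers to the final record and holds $n_j$ atoms. Applying this just before the last line block of slice $j$ is added gives
\begin{equation}
r_j\le1+|V_j|+n_j\le1+5|V_j|+(n_j-4|V_j|)_+ .
\label{lines}
\end{equation}
We may therefore restrict each factor in Eq.~(\ref{rec}) to the values of $n_j$ that obey Eq.~(\ref{lines}).

\emph{Summation.} Call a slice $j\ge2$ plain if slices $j-1$, $j$, and $j+1$ contain no revealed defect. At most $1+3\|\Gamma\|$ slices are not plain. The search skips no slice, and a plain slice contains no hull block. By Eq.~(\ref{lines}), its revealed set is exactly one line block. By Eq.~(\ref{contra}), its operator has norm at most $e^{-\tau f(N)-3}$.

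On the other slices use Lemma~\ref{one}. There are at most $M+6\|\Gamma\|$ revealed blocks that are not line blocks. On these slices, Eq.~(\ref{lines}) bounds the factor $(4e^C)^{r_j}$, and the last term of Eq.~(\ref{sb}) absorbs its dependence on $n_j$. A record with $r=\sum_jr_j$ thus contributes at most
\begin{equation}
C_M\,(4e^{-3})^m\,e^{-m\tau f(N)}\;4^{-r}e^{-(J-C)\|\Gamma\|}.
\end{equation}
In the last two factors, the outcomes of each later inspection have total weight at most $1/4+1/4$, by Eq.~(\ref{count}). Their sum over records is at most $3^M\sum_{i\ge0}2^{-i}$. Letting $m\to\infty$ gives $E(N)\ge f(N)+(3-\ln4)/\tau$, a contradiction.
\end{proof}

Now let $N\in[2M,4M]$ be even, and let $N'$ be a minimizer for $f(N)$. It is even and satisfies $E(N')=f(N')$. If $N'\ne N$, Lemma~\ref{pair} shows that moving $N'$ two units toward $N$ strictly lowers the minimized expression. Therefore
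\begin{equation}
f(N)=E(N)\qquad\text{for all even }N\in[2M,4M].
\label{fE}
\end{equation}
Since $f$ is $(2/\tau)$-Lipschitz and $1/\tau=O(\ell^{-2})$, this proves (b). Together with Eq.~(\ref{gap}), it proves the lower bounds in (a) and (c).

\subsection{Matching upper bounds}

For $M<M_0$ the upper bounds follow from Eqs.~(\ref{lower}) and (\ref{upper}). For $M\ge M_0$, remove a cell by Lemma~\ref{rem} and refill it by Lemma~\ref{add}. Equations~(\ref{f2}) and (\ref{fE}) permit this when the starting atom number is even.

Suppose $N\le3M$, so that the removed cell holds two atoms. For odd $N$, start from $N-1$ and refill with $(3,1)$. This gives $E(N)\le E(N-1)+\Delta_p/2+2\varepsilon$. With (b), it proves (a), and it also verifies Eq.~(\ref{f2}) for odd starting numbers.

For even $N>2M$, start from $N$, $N-1$, or $N-2$, and refill with $(2,2)$, $(3,1)$, or $(4,2)$, respectively. Up to $C\ell^{-2}$, the three results bound $E(N,2)-E(N)$ by $e(2,2)$, $\Delta_p$, and $e(4,2)$. This proves (c).

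For $N>3M$ the removed cell holds four atoms. Start from $N$, $N+1$, or $N+2$, and refill with $(4,2)$, $(3,1)$, or $(2,2)$, respectively.

\subsection{Decay of correlations}

In a ground state,
\begin{equation}
\langle AB\rangle=e^{2m\tau E(N)}\langle e^{-m\tau K}AB\,e^{-m\tau K}\rangle .
\end{equation}
Expand the $2m$ slices and inspect the blocks $(X,m)$ and $(X,m+1)$. At most $2+6\|\Gamma\|$ blocks are revealed.

Suppose $\Gamma$ reaches neither slice 1, nor slice $2m$, nor the cell $Y$. By spin transfer, $V_m$ and $V_{m+1}$ both carry zero spin. The set $V_m\cup V_{m+1}\cup\{X\}$ lies in $Z_m\cap Z_{m+1}$, so it has zero spin on both sides of $AB$. But $AB$ changes its spin, and the term vanishes.

Every other record has $\|\Gamma\|\ge\min(m,|X-Y|)$. Take $m\ge|X-Y|$. Equations~(\ref{sb}), (\ref{count}), and (\ref{fE}) give
\begin{equation}
|\langle AB\rangle|\le C\|A\|\|B\|\sum_{{\rm records}:\ \|\Gamma\|\ge|X-Y|}e^{-(J-C)\|\Gamma\|}\le C\|A\|\|B\|e^{-|X-Y|}.
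\end{equation}
This completes the proof of Theorem~\ref{t2}.

\subsection{The checkerboard Hubbard model}

The pairing condition was verified in Appendix~\ref{A}. The case $t'=0$ is elementary for (a)--(c), and for (d) because every cell then has zero spin. For $t'\ne0$, take $\varepsilon=C_0|t'|$ and $\tau=\alpha/|t'|$, with $\alpha\le1/C_0$.

The hopping between two adjacent plaquettes has norm at most $4|t'|$, and it has zero mean when one of them has a definite atom number. This gives Lemmas~\ref{low} and \ref{add}. In Lemma~\ref{rem} take $F_X=P_X^p$, and replace Eq.~(\ref{ims}) by
\[
\langle F_X\psi,(K-E)F_X\psi\rangle=\langle F_X\psi,[K,F_X]\psi\rangle\le C|t'| .
\]

Only nearest-neighbor bonds contribute to $T_{\mathcal B}$. Multiply the hopping on bond $b$ by $x_b\in[0,1]$. Then $T_{\mathcal B}$ is the integral of $\prod_b\partial_{x_b}e^{-\tau K(x)}$ over the unit cube. Duhamel's formula bounds the factor on $V$ in Eq.~(\ref{slice}) by $(4\alpha)^{|\mathcal B|}e^{-\tau\mathfrak e+k}$. Lemma~\ref{one} follows with $J=-\ln(4\alpha)$. The rest of the argument is unchanged, which proves Theorem~\ref{t3}.

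\end{document}
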